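# The splitting conjecture for long hybrid Euler–Hadamard products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonek, Hughes and Keating factorised $\zeta$ into an Euler product $P_X$ and a product over zeros $Z_X$, and conjectured that the moments of $\zeta$ split accordingly. Even on the Riemann hypothesis (RH), this was known for the second moment only when $X\le(\log T)^{\sqrt6-\epsilon}$. Using RH, we prove it for all $X=T^{o(1)}$. We show unconditionally that it fails for $X=T^\theta$, for every small fixed $\theta>0$. We also enlarge the known range for the fourth moment, and for splitting up to constants of every positive moment.

## 1. Introduction

Write $s=\frac12+it$ and $\langle f\rangle=\frac1T\int_T^{2T}f\,dt$, and let $\gamma_0$ be Euler's constant. Gonek, Hughes and Keating [GHK, Theorem 1] proved that, for $t\in[T,2T]$ and $2\le X\le T^{1/3}$,
$$\zeta(s)=P_X(s)Z_X(s)\Big(1+O\Big(\frac1{\log X}\Big)\Big),\qquad P_X(s)=\exp\sum_{n\le X}\frac{\Lambda(n)}{n^s\log n},$$
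where $Z_X$ is a smoothed product over the zeros. The error factor affects no asymptotic statement below, so we take $Z_X=\zeta/P_X$ as the definition. Let
$$a(k)=\prod_p\Big(1-\frac1p\Big)^{k^2}\sum_{m\ge0}\frac{\tau_k(p^m)^2}{p^m},\qquad g(k)=\frac{G(k+1)^2}{G(2k+1)},$$
where $\tau_k$ is the $k$-th divisor function and $G$ is the Barnes function. Thus $a(1)=g(1)=1$, $a(2)=6/\pi^2$ and $g(2)=1/12$. The hybrid model rests on three assertions as $X,T\to\infty$:
$$\langle|P_X|^{2k}\rangle\sim a(k)(e^{\gamma_0}\log X)^{k^2},\tag{P}$$
$$\langle|Z_X|^{2k}\rangle\sim g(k)\Big(\frac{\log T}{e^{\gamma_0}\log X}\Big)^{k^2},\tag{Z}$$
$$\langle|\zeta|^{2k}\rangle\sim\langle|P_X|^{2k}\rangle\langle|Z_X|^{2k}\rangle.\tag{S}$$
The last is the *splitting conjecture*.

### Previous results

Theorems 2 and 3 of [GHK] give (P) for real $k$, and (Z) and (S) for $k=1,2$, when $X\ll(\log T)^{2-\epsilon}$. The best later results we know are due to Heap [He].

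- Unconditionally, (Z) and (S) hold for $k=1,2$ when $X\le10^{-4}(\log T\log\log T)^2$.
- On RH, one may take $X\le(\log T)^{\theta_k-\epsilon}$, where $\theta_k=2\sqrt{1+1/(2|k|)}$. In this range (P) holds for real $k$, (Z) and (S) hold for $k=1,2$, and (Z) and (S) hold *to order* (with $\asymp$ in place of $\sim$) for all $k>0$.

Heap also records the view of Gonek, Hughes and Keating that (S) may hold whenever $X=o(T)$.

A proof of RH, formalised in Lean, was released in November 2026 [Al]; see [Ba] for an exposition. Granting it, all results below are unconditional, as are Heap's. We have not checked that proof, so we mark each use of RH, and we compare our results with Heap's RH ranges.

### New results

**Theorem 1.** *Assume RH and fix $k>0$. Let $X,T\to\infty$ with*

- *$X=T^{o(1)}$, if $k<\pi/2$;*
- *$X\le(\log T)^A$ for a fixed $A<4k/(2k-\pi)$, if $k\ge\pi/2$ (any fixed $A$ if $k=\pi/2$).*

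*Then (P) holds, and (Z) and (S) hold to order. If $k=1$ or $k=2$, then (Z) and (S) hold.*

| Statement | Range of $X$ in [He], on RH | Theorem 1 |
|---|---|---|
| (Z), (S) for $k=1$ | $(\log T)^{\sqrt6-\epsilon}$ | $T^{o(1)}$ |
| (Z), (S) for $k=2$ | $(\log T)^{\sqrt5-\epsilon}$ | $(\log T)^{9.31}$ |
| (P), and (Z), (S) to order, $0<k<\pi/2$ | $(\log T)^{\theta_k-\epsilon}$ | $T^{o(1)}$ |
| the same, $k>\pi/2$ | $(\log T)^{\theta_k-\epsilon}$ | $(\log T)^{4k/(2k-\pi)-\epsilon}$ |

In the last row, $\theta_k<2+\frac1{2k}<2+\frac\pi k<\frac{4k}{2k-\pi}$. The range in the first row is sharp.

**Theorem 2.** *There is $\theta_0>0$ such that, if $X\to\infty$ and $X\le T^{\theta_0}$, then*
$$\langle|P_X|^{2k}\rangle\langle|Z_X|^{2k}\rangle\ge\Big(1+\frac{\log X}{\log T}-o(1)\Big)\langle|\zeta|^{2k}\rangle .$$
*This holds unconditionally for $k=1$, and on RH for $k=2$. In particular (S) is false for $X=T^\theta$ with $0<\theta\le\theta_0$. On RH, and for $X\le T^{\theta_0}$, (S) holds for $k=1$ if and only if $X=T^{o(1)}$.*

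Both theorems follow from a uniform result that also allows smooth cutoffs. Fix a smooth nondecreasing function $W$ with $W=0$ on $(-\infty,0]$ and $W=1$ on $[1,\infty)$. Put $w_0=1_{(-\infty,1]}$, and $w_\delta(x)=W((1-x)/\delta)$ for $0<\delta\le\frac12$. Define
$$L=\log X,\qquad \ell=\frac{\log T}{\log X},\qquad A_\delta=\sum_{n\ge2}\frac{\Lambda(n)\,w_\delta(\log n/L)}{n^s\log n},$$
$$P_{X,\delta}=e^{A_\delta},\qquad Z_{X,\delta}=\zeta/P_{X,\delta}.$$
Then $P_{X,0}=P_X$. For $\delta>0$ we obtain the smoothed products described after Theorem 1 of [GHK].

**Theorem 3.** *Assume RH. Given $k>0$ and $0<\varepsilon<1$, there is $B=B(k,\varepsilon,W)$ with the following property. Let $2\le X\le T^{1/B}$ and $0\le\delta\le\frac12$. Put*
$$\delta_*=\min\Big\{\frac12,\ \max\Big\{\delta,\frac{\ell}{L\sqrt X}\Big\}\Big\},\qquad \mathcal E=\delta+\frac1L+\frac1{\ell^2},$$
*and suppose that*
$$\frac{2k}\pi\log\frac1{\delta_*}\le(1-\varepsilon)\log\frac{\ell}{\delta_*}.\tag{$\star$}$$
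*Then, with implied constants depending only on $k,\varepsilon,W$:*

1. *$\langle|P_{X,\delta}|^{2k}\rangle=a(k)(e^{\gamma_0}L)^{k^2}e^{O(\mathcal E)}$.*
2. *$\langle|Z_{X,\delta}|^{2k}\rangle\asymp\ell^{k^2}$.*
3. *For $k=1,2$, $\ \langle|Z_{X,\delta}|^{2k}\rangle=g(k)\big(e^{-\gamma_0}(\ell+2k)\big)^{k^2}(1+O(\mathcal E))$.*

*The lower bounds in parts 1 and 3 do not need $(\star)$. For $k=1$ they do not need RH either.*

If $\delta=\ell^{-b}$ with $b>0$ and $b(2k-\pi)<\pi$, then $(\star)$ holds for some fixed $\varepsilon$. So with a slight smoothing, the conclusions of Theorem 1 hold for **every** $k>0$ and all $X=T^{o(1)}$. For example, the fourth moment splits throughout this range when $\delta=\log X/\log T$.

With the sharp cutoff and $k\ge\pi/2$, we do not reach $T^{o(1)}$. The asymptotic form of (S) for positive $k\ne1,2$ remains open.

*Deduction of Theorems 1 and 2.* Take $\delta=0$. If $k<\pi/2$, then $(\star)$ holds with $\varepsilon=1-2k/\pi$. Otherwise we may assume $A>2$. Then $\log(1/\delta_*)\le(A/2-1+o(1))\log\ell$, so
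$$\frac{\log(1/\delta_*)}{\log(\ell/\delta_*)}\le1-\frac2A+o(1).$$
Since $1-2/A<\pi/(2k)$, this gives $(\star)$.

Theorem 1 now follows from Theorem 3 and the known moments of $\zeta$. These are $\langle|\zeta|^{2k}\rangle\sim a(k)g(k)(\log T)^{k^2}$ for $k=1,2$, and $\langle|\zeta|^{2k}\rangle\asymp(\log T)^{k^2}$ for $k>0$ on RH [Ha, HS].

For Theorem 2, the lower bounds give
$$\frac{\langle|P_X|^{2k}\rangle\langle|Z_X|^{2k}\rangle}{\langle|\zeta|^{2k}\rangle}\ge\Big(1+\frac{2k}\ell\Big)^{k^2}\big(1-O(\ell^{-2})-o(1)\big).$$
This is at least $1+1/\ell-o(1)$ once $\ell$ exceeds a constant. ∎

### Method

We split the primes into ranges and truncate exponentials, following Soundararajan [So], Harper [Ha] and Radziwiłł–Soundararajan [RS]. Heap [He] brought these ideas to the present problem. We count zeros with band-limited majorants, as in [GG, Ro], and obtain lower bounds from a mollified first moment, as in [HS].

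The new step concerns the cutoff at $X$ (Lemmas 5 and 6). Sharpening the cutoff to width $\eta$ changes $\log|P_X|$ by at most about $(\ell/\pi)\log(1/\eta)$. Sharpening it further has little effect, except on a set of relative measure about $(\eta/\ell)^{\ell}$. We choose $\eta$ separately for each $t$. Balancing these two estimates gives $(\star)$.

## 2. Short Dirichlet polynomials

This section uses neither RH nor $(\star)$.

Fix $k,\varepsilon,W$ and put $\beta=\varepsilon/200$. The constants $C,c>0$ and all implied constants depend only on $k,\varepsilon,W$. They do not depend on $B$ unless this is indicated. We take $B$ sufficiently large, so $\ell\ge B$ and $T\ge2^B$ are large. Write $P=P_{X,\delta}$, $Z=Z_{X,\delta}$, $w(n)=w_\delta(\log n/L)$ and $\psi=w_{1/2}$.

### 2.1. The random model

For $|z_p|=1$ put
$$\zeta_p=\Big(1-\frac{z_p}{\sqrt p}\Big)^{-1},\qquad P_p=\exp\sum_{r\ge1}\frac{w(p^r)z_p^r}{rp^{r/2}},\qquad Z_p=\frac{\zeta_p}{P_p}.$$
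In functions of $t$ we take $z_p=p^{-it}$, so that $P=\prod_{p\le X}P_p$. Under the expectation $\mathbb E$ and the associated norms $\|\cdot\|_q$, the $z_p$ are independent and uniform on the unit circle.

A polynomial $D$ in the $z_p$ is a Dirichlet polynomial. If its length is $Y\le T$, the mean value theorem gives
$$\langle|D|^2\rangle=(1+O(Y/T))\,\mathbb E|D|^2.\tag{1}$$
Expanding the $m$-th power gives the standard inequality
$$\mathbb E\Big|\sum_p b_pz_p\Big|^{2m}\le m!\Big(\sum_p|b_p|^2\Big)^m.\tag{2}$$
Let $d_p=\sum_{r\ge1}(1-w(p^r))p^{-r/2}$, so that $|\log Z_p|\le d_p\ll p^{-1/2}$.

**Lemma 1.**

(a) $\sum_{p\le X}d_p/\sqrt p\ll\delta+1/L$ *and* $\sum_{p\le\sqrt X}d_p\ll1$.

(b) *For fixed real $b$,* $\ \mathbb E|P_p|^b=\mathbb E|\zeta_p|^b+O(d_p/\sqrt p)$ *and* $\mathbb E|Z_p|^b=1+O(d_p/\sqrt p)$.

(c) *For $Y\ge X$,*
$$\prod_{p\le X}\mathbb E|P_p|^{2k}=a(k)(e^{\gamma_0}L)^{k^2}e^{O(\delta+1/L)},\qquad\prod_{p\le Y}\mathbb E|Z_p|^{2k}\asymp\Big(\frac{\log Y}L\Big)^{k^2}.$$

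*Proof.* (a) By Mertens' theorem, the primes in $(X^{1-\delta},X]$ contribute $O(\delta+1/L)$ to the first sum. For smaller $p$, only terms with $r\ge2$ and $p^r>\sqrt X$ occur in $d_p$. Hence $d_p\ll\min(p^{-1},X^{-1/4})\le p^{-3/4}X^{-1/16}$, which proves the first bound. The second sum is $\ll1+\sum_{X^{1/4}<p\le X^{1/2}}1/p\ll1$.

(b) The logarithms of $|\zeta_p|,|P_p|,|Z_p|$ have mean zero and are $O(p^{-1/2})$. The derivative of $e^{bu}-bu$ is $O(p^{-1/2})$ for $u\ll p^{-1/2}$. Both estimates follow.

(c) All the expectations are at least $1$, and $Z_p=\zeta_p$ for $p>X$. Use (a), (b) and the following consequence of Mertens' theorem:
$$\prod_{p\le Y}\mathbb E|\zeta_p|^{2k}=a(k)(e^{\gamma_0}\log Y)^{k^2}e^{O(1/\log Y)}.\qquad∎\tag{3}$$

### 2.2. Good levels

For $j\in\mathbb Z$ put
$$L_j=e^{-j}L,\qquad X_j=e^{L_j},\qquad\ell_j=e^j\ell=\frac{\log T}{L_j},\qquad I_j=\{p:X_{j+1}<p\le X_j\}.$$
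Then $\sum_{p\in I_j}1/p\ll1$. Let $J\ge0$ be the largest index with $X_J\ge2$. Let $j_0\le0$ be the least index with $\ell_{j_0}\ge B$. We use only indices $j\ge j_0$.

Define the following functions on $(0,1]$, all of which are $O(\sqrt x)$:
$$f_1=x(1-x)^2,\qquad f_2=x\big(\log\tfrac1x-1+x\big),\qquad f_3=e^{-x}(1-x)-1,$$
$$f_4=\psi-1,\qquad f_5=1_{(1/e,1]}.$$
Put
$$R_{j,a}=\sum_{p\le X_j}f_a\Big(\frac{\log p}{L_j}\Big)\frac{z_p}{\sqrt p}\quad(1\le a\le5),\qquad R_{j,6}=\sum_{p\in I_j}\frac{w(p)z_p}{\sqrt p}.$$
Call level $j$ *good at $t$* if $|R_{j,a}|\le\ell_j^{3/4}$ for all six values of $a$, and *bad* otherwise. Let $G_j$ be the set of $t\in[T,2T]$ at which every level $\ge j$ is good. Put $\mathcal B_j=G_{j+1}\setminus G_j$.

Since $X_J<7$, we have $G_J=[T,2T]$. So the complement $G_i^c$ is the disjoint union of the $\mathcal B_j$ with $i\le j<J$.

Estimating higher prime powers trivially gives
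$$\sum_{n\le X_j}\frac{\Lambda(n)f_a(\log n/L_j)}{n^s\log n}=R_{j,a}+O(1),\qquad\sum_{n\le X_j}\frac{\Lambda(n)}{n^s\log n}=\sum_{p\le X_j}\log\zeta_p+O(1).\tag{4}$$
Indeed, squares contribute $\ll\sum_{h\ge j}e^{-(h-j)/2}$ to the first error and $\ll\sum_{\sqrt{X_j}<p\le X_j}1/p$ to the second.

### 2.3. Truncation

Let $F=(F_p)$ be one of the families $P_p^{\pm k}$, $P_p^{-1}$, $Z_p^k$, $\zeta_p^{-1}$. Put $F_{(j)}=\prod_{p\in I_j}F_p$. Let $F_{[j]}$ be the part of its power series in the $z_p$ of total degree at most $\ell_j^{4/5}$. Set
$$M_j(F)=\prod_{h\ge j}F_{[h]}.$$
This is a Dirichlet polynomial $\sum a_nn^{-s}$ with real coefficients $|a_n|\le\tau_{k+1}(n)$. Its length is at most $T^{\sum_{h\ge j}\ell_h^{-1/5}}\le T^\beta$.

**Lemma 2.**

(a) *For fixed $q\ge1$ we have* $\|F_{(j)}^{\pm1}\|_q\ll1$, $\|F_{[j]}\|_q\ll1$ *and* $\|F_{[j]}-F_{(j)}\|_q\ll\ell_j^{-2}$. *Also* $\|F_{(j)}\|_2\ge1$ *and* $\|F_{[j]}\|_2\ge1$.

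(b) $\mathbb E|M_j(F)|^2=(1+O(\ell_j^{-2}))\prod_{p\le X_j}\mathbb E|F_p|^2$.

(c) *On $G_j$,* $\ M_j(F)=(1+O(\ell_j^{-2}))\prod_{p\le X_j}F_p$.

*Proof.* Replace each $z_p$ by $\xi z_p$, where $|\xi|\le6/5<\sqrt2$. Then $\log F_{(j)}$ becomes $\xi S+O(1)$, where $S$ is a fixed linear combination of $R_{j,5}$ and $R_{j,6}$. Cauchy's estimate in $\xi$ gives
$$|F_{(j)}|^{\pm1}\ll e^{|S|},\qquad|F_{[j]}-F_{(j)}|\ll(5/6)^{\ell_j^{4/5}}e^{2|S|}.$$
By (2), $\mathbb Ee^{q|S|}\ll_q1$. This proves the upper bounds in (a). The lower bounds hold because the constant terms equal $1$.

Part (b) follows by independence. At a good level $S\ll\ell_j^{3/4}$, so $F_{[j]}=F_{(j)}(1+O(\ell_j^{-2}))$. This gives (c). ∎

From now on $M$ denotes either $1$ or any of the polynomials $M_i(F)$. Define a measure on $[T,2T]$ by
$$\nu_M(\mathcal S)=\frac{\langle1_{\mathcal S}|M|^2\rangle}{\mathbb E|M|^2}.$$
By (1), its total mass is $1+O(T^{-1/2})$.

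**Lemma 3.** *Let $R=\sum_{p\le Y}b_pz_p$ and $\sigma=\sum_h(\sum_{p\in I_h}|b_p|^2)^{1/2}$. If $m\ge1$ is an integer with $Y^m\le T^{1-\beta}$, and $V>0$, then*
$$\nu_M(|R|>V)\le(Cm\sigma^2/V^2)^m.\tag{5}$$
*Consequently*
$$\nu_M(\mathcal B_j)\le\ell_j^{-\ell_j/5}.\tag{6}$$

*Proof.* Let $R_h$ be the part of $R$ supported on $I_h$, and let $\sigma_h$ be the corresponding term of $\sigma$. Independence, Cauchy–Schwarz, Lemma 2(a) and (2) give
$$\frac{\mathbb E|M|^2|R_h|^{2m}}{\mathbb E|M|^2}\ll(\mathbb E|R_h|^{4m})^{1/2}\le(2m\sigma_h^2)^m.$$
By Minkowski's inequality with the weight $|M|^2$, we get $\mathbb E|MR^m|^2\le(Cm\sigma^2)^m\,\mathbb E|M|^2$. The polynomial $MR^m$ has length at most $T$. So (1) and Markov's inequality give (5).

For $R=R_{j,a}$ we have $\sigma\ll\sum_{h\ge j}e^{-(h-j)/2}\ll1$. Take $m=\lfloor\ell_j/2\rfloor$ and $V=\ell_j^{3/4}$. Then $\nu_M(\mathcal B_j)\le6(C\ell_j^{-1/2})^m$, which implies (6). ∎

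## 3. Pointwise bounds

In Sections 3–5 we assume RH. Sums over $\gamma$ run over the ordinates of the zeros, with multiplicity.

Let $\phi$ be real, even, continuous, piecewise $C^2$ and supported in $[-L,L]$. Suppose that $\|\phi\|_{L^1}+\operatorname{Var}(\phi')\ll X$, where $\operatorname{Var}$ is total variation. Put $\hat\phi(u)=\int\phi(y)e^{iuy}dy$. The Guinand–Weil explicit formula (see [GG]) states that
$$\sum_\gamma\hat\phi(t-\gamma)=\sum_\pm\hat\phi(t\pm\tfrac i2)+\frac1{2\pi}\int\hat\phi(t-u)\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)du-2\Re\sum_n\frac{\Lambda(n)\phi(\log n)}{n^s}.$$
For $|\Im u|\le\frac12$ we have $\hat\phi(u)\ll X^{3/2}/(1+|u|^2)$. By Stirling's formula, the first two terms on the right total $\phi(0)\log(t/2\pi)+O(X^{3/2}T^{-1}\log T)$. Thus, for $t\in[T,2T]$,
$$\sum_\gamma\hat\phi(t-\gamma)=\phi(0)\log\frac t{2\pi}-2\Re\sum_n\frac{\Lambda(n)\phi(\log n)}{n^s}+O(1).\tag{7}$$
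Every $\phi$ used below satisfies the stated conditions, because $\delta_*L\gg X^{-1/2}$.

Put
$$\mathcal N_j=\sum_\gamma\frac1{1+L_j^2(t-\gamma)^2}.$$
If $j\ge0$, $L_j\gg X^{-1/2}$ and level $j$ is good, then
$$\mathcal N_j\ll\ell_j.\tag{8}$$
To see this, take $\phi(y)=L_j^{-1}(1-|y|/L_j)_+^2$ in (7). With $v=L_ju$ we have $\hat\phi(u)=4(v-\sin v)/v^3\asymp1/(1+v^2)$. By (4), the sum over $n$ is $R_{j,1}+O(1)$.

**Lemma 4.** *Let $j_0\le j\le J$ and $t\in G_j$. Then*

(a) $|\zeta(s)|\le e^{C\ell_j}\prod_{p\le X_j}|\zeta_p|$.

*If also $j\ge0$, then*

(b) $|P_{X,1/2}(s)|\le e^{C\ell_j}\prod_{p\le X_j}|\zeta_p|$,

(c) $|Z_{X,1/2}(s)|\le e^{C\ell_j}$.

*Proof.* (a) Soundararajan's inequality [So, Proposition, with $\lambda=1$] states that, on RH and for $2\le x\le T^2$,
$$\log|\zeta(s)|\le\Re\sum_{n\le x}\frac{\Lambda(n)}{n^{s+1/\log x}\log n}\frac{\log(x/n)}{\log x}+\frac{\log T}{\log x}+O(1).\tag{9}$$
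Take $x=X_j$ and use (4) with $a=3$.

(b) Let $A^{(h)}=\sum_n\Lambda(n)\psi(\log n/L_h)/(n^s\log n)$, so that $A^{(0)}=A_{1/2}$. The function $\psi(x)-\psi(ex)$ is smooth, nonnegative and supported in $[1/(2e),1]$. Put
$$\Psi(v)=\int_0^1(\psi(x)-\psi(ex))\cos(vx)\frac{dx}x.$$
For $0\le h<j$, formula (7) gives
$$\Re(A^{(h)}-A^{(h+1)})=-\sum_\gamma\Psi(L_h(t-\gamma))+O(1).\tag{10}$$
We have $\Psi(v)\ge0$ for $|v|\le1$, and $\Psi(v)\ll1/(1+v^2)$ for all $v$. Hence
$$-\sum_{0\le h<j}\Psi(L_hu)\le C\sum_{\substack{h<j\\L_h|u|\ge1}}(L_hu)^{-2}\le\frac{C}{1+L_j^2u^2}.$$
By (8), $\Re(A^{(0)}-A^{(j)})\le C\mathcal N_j+Cj\le C\ell_j$. Now apply (4) with $a=4$ to $A^{(j)}$.

(c) Take $x=X$ in (9) and subtract $\Re A_{1/2}$. This gives
$$\log|Z_{X,1/2}|\le\Re\sum_n\Lambda(n)\phi(\log n)n^{-s}+\ell+O(1).$$
Here $\phi(y)=L^{-1}f(|y|/L)$, where $f(x)=(e^{-x}(1-x)-\psi(x))/x$ on $[0,1]$ and $f=0$ beyond $1$. The function $f$ is smooth on $[0,1]$ and vanishes at $1$. So $\phi(0)\ll1/L$ and $\hat\phi(u)\ll1/(1+L^2u^2)$. By (7) and (8), the real part of the sum is $\ll\ell+\mathcal N_0\le\ell+\mathcal N_j\ll\ell_j$. ∎

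The constant $1/\pi$ in the next lemma determines our ranges.

**Lemma 5.** *Let $0\le j\le J$, $t\in G_j$ and $\delta_*\le\eta\le\frac12$. Then*
$$|\Re(A_\eta-A_{1/2})|\le\frac\ell\pi\log\frac1\eta+C\ell_j.$$

*Proof.* Let $q(x)=(w_\eta(x)-\psi(x))/x$, which is supported in $[\frac12,1]$. Put $K(v)=\int q(x)\cos(vx)\,dx$. By (7),
$$\Re(A_\eta-A_{1/2})=-\sum_\gamma K(L(t-\gamma))+O(1).\tag{11}$$
Write $q'=w_\eta'+r$, where
$$r(x)=\frac{(1-x)w_\eta'(x)-\psi'(x)}x-\frac{w_\eta(x)-\psi(x)}{x^2}.$$
Since $(1-x)w_\eta'(x)=-yW'(y)$ with $y=(1-x)/\eta$, we have $\operatorname{Var}(r)\ll1$ uniformly in $\eta$. Also $\int|w_\eta'|=1$ and $\int|w_\eta''|\ll1/\eta$. The trivial estimate and integration by parts now give
$$|K(v)|\le1,\qquad|K(v)|\le\min\Big(\frac1{|v|},\frac C{\eta v^2}\Big)+\frac C{v^2}.\tag{12}$$

Let $i=\lceil\log(1/\eta)\rceil$. If $i\le j$, then (12) gives $K(v)\ll1/(1+e^{-2j}v^2)$, and (8) finishes the proof.

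Suppose that $i>j$. Let $\mathcal F(v)=(\sin(v/2)/(v/2))^2$ be the Fejér kernel, and put
$$K^+(v)=\frac1\pi\int_{e^{-i}}^{e^{-j}}\mathcal F(av)\,da\ \ge0.$$
We have $\int_0^\infty\mathcal F(av)\,da=\pi/|v|$ and $\mathcal F(v)\le\min(1,4/v^2)$. Hence
$$\frac1{|v|}\le K^+(v)+e^{-i}+\frac{2e^j}{v^2}.$$
Use this for $e^j\le|v|\le e^i$, and use (12) alone for the other $v$. We find that, for all $v$,
$$|K(v)|\le K^+(v)+\frac C{1+e^{-2j}v^2}+\frac{Ce^{-i}}{1+e^{-2i}v^2}.$$
Levels $i$ and $j$ are good, so the last two terms contribute $\ll\mathcal N_j+e^{-i}\mathcal N_i\ll\ell_j$ to (11).

For $K^+$, apply (7) to $\phi(y)=\Delta^{-1}(1-|y|/\Delta)_+$, whose transform is $\mathcal F(\Delta u)$. Then integrate over $L_i\le\Delta\le L_j$. This gives
$$\sum_\gamma K^+(L(t-\gamma))=\frac{i-j}{\pi L}\log\frac t{2\pi}-\frac2{\pi L}\Re(Q_j-Q_i)+O(1),$$
where, by (4),
$$Q_h=\sum_n\frac{\Lambda(n)}{n^s}\int_0^{L_h}\Big(1-\frac{\log n}\Delta\Big)_+\frac{d\Delta}\Delta=L_h\big(R_{h,2}+O(1)\big).$$
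For $h=i,j$ we have $Q_h/L\ll e^{-h}\ell_h=\ell$. Finally, $\log(t/2\pi)\le\log T$ and $i-j\le\log(1/\eta)+1$. ∎

## 4. Exceptional sets and the moments of $P$

Put $E(t)=|\Re(A_\delta-A_{1/2})|$ and $\kappa=(1+\varepsilon/2)k$.

**Lemma 6.** *Assume $(\star)$. For $0\le j\le J$,*
$$\int_{G_j}e^{2\kappa E}\,d\nu_M\le e^{C\ell_j}.$$

*Proof.* If $\delta_*\ne\delta$, then $\delta<\delta_*\le\ell/(L\sqrt X)$, and so
$$|A_\delta-A_{\delta_*}|\le\sum_{X^{1-\delta_*}<n\le X}n^{-1/2}\le1+\delta_*L\sqrt X\le1+\ell.$$
This settles the case $\delta_*=\frac12$. Assume now that $\delta_*<\frac12$, so that $\delta_*\ge\ell/(L\sqrt X)$.

For $\delta_*\le\eta\le\frac12$ we have
$$\sum_{X^{1-\eta}<p\le X}\frac1p\ll\eta.\tag{13}$$
If $\eta L\ge1$, this follows from Mertens' theorem. Otherwise the primes exceed $X/e$ and lie in an interval of length $\eta LX\ge\sqrt X$. By the Brun–Titchmarsh inequality there are $O(\eta X)$ of them.

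For $i\ge0$ let $\eta_i=\max(\delta_*,e^{-i}/2)$. Let $D_i$ be the part of $A_{\delta_*}-A_{\eta_i}$ supported on primes. The remaining part is supported on higher prime powers in $(\sqrt X,X]$, and is $O(1)$.

Let $i(t)$ be the least $i$ with $|D_i|\le\ell$. It exists because $D_i=0$ once $\eta_i=\delta_*$. Lemma 5 with $\eta=\eta_{i(t)}$ gives
$$E(t)\le\frac\ell\pi\,i(t)+C\ell_j\qquad(t\in G_j).\tag{14}$$

If $i(t)=i+1$ with $i\ge0$, then $|D_i|>\ell$ and $i\le\log(1/\delta_*)$. Apply (5) to $D_i$ with $m=\lfloor(1-\beta)\ell\rfloor\ge(1-\varepsilon/4)\ell$. The sum $D_i$ is supported on $I_0$, and $\sigma^2\ll e^{-i}$ by (13). Therefore
$$\nu_M(i(t)=i+1)\le(Ce^{-i}/\ell)^m\le\exp\big(C\ell-(1-\varepsilon/4)\,\ell\,(i+\log\ell)\big).\tag{15}$$

The linear inequality $2kx/\pi\le(1-\varepsilon)(x+\log\ell)$ holds at $x=0$. By $(\star)$ it also holds at $x=\log(1/\delta_*)$. So it holds at $x=i$, and hence
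$$\frac{2\kappa i}\pi\le(1-\varepsilon/2)(i+\log\ell).$$
Together with (14) and (15), this bounds the integral by $e^{C\ell_j}\big(1+\sum_{i\ge0}e^{-\varepsilon\ell i/4}\big)$. ∎

**Lemma 7.** *Assume $(\star)$. Then $\langle1_{G_0^c}|P|^{2k}\rangle\ll e^{-\ell}L^{k^2}$ and $\langle1_{G_0^c}|Z|^{2k}\rangle\ll e^{-\ell}$.*

*Proof.* Let $0\le j<J$, and recall that $\mathcal B_j\subset G_{j+1}$. Hölder's inequality, (6) and Lemma 6 give
$$\int_{\mathcal B_j}e^{2kE}d\nu_M\le\nu_M(\mathcal B_j)^{1-k/\kappa}\,e^{C\ell_j}\le e^{C\ell_j}\ell_j^{-c\ell_j}.\tag{16}$$
Since $X_{j+1}\le\sqrt X$, Lemma 1(a) gives
$$\prod_{p\le X_{j+1}}|\zeta_p|\asymp\prod_{p\le X_{j+1}}|P_p|.\tag{17}$$
So, by Lemma 4(b), Lemma 4(c) and Lemma 2(c), we have on $\mathcal B_j$
$$|P|^{2k}\le e^{C\ell_j+2kE}|M_{j+1}(P^k)|^2,\qquad|Z|^{2k}\le e^{C\ell_j+2kE}.$$
Also $\mathbb E|M_{j+1}(P^k)|^2\ll L^{k^2}$, by Lemmas 2(b) and 1(c). Apply (16) with $M=M_{j+1}(P^k)$ and with $M=1$, and sum over $j$. ∎

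**Proof of Theorem 3, part 1.** Let $M=M_0(P^k)$. By (6), $\nu_M(G_0)=1+O(\ell^{-2})$. Hence Lemmas 2 and 1(c) give
$$\langle1_{G_0}|P|^{2k}\rangle=(1+O(\ell^{-2}))\,\mathbb E|M|^2=a(k)(e^{\gamma_0}L)^{k^2}e^{O(\mathcal E)}.$$
This uses neither RH nor $(\star)$, and it proves the lower bound. Lemma 7 completes the proof. ∎

*Remark (negative moments).* Suppose that, in Theorem 1, also $X\le(\log T)^{A}$ for some fixed $A$. Then (P) holds with $-k$ in place of $k$ as well. Indeed, levels with $X_j\le\log T$ are trivially good, so $\mathcal B_j$ is empty unless $j<\log A$. For the remaining $j$, (10) gives the two-sided bound $\Re(A^{(0)}-A^{(j+1)})\ll_A\ell_j$ on $G_{j+1}$. The proof above then applies with $P^{-k}$ in place of $P^k$.

We need one more estimate on the exceptional set. It does not require $(\star)$.

**Lemma 8.** *Let $(i,F)$ be $(0,P^{-1})$ or $(j_0,\zeta^{-1})$, and put $N=M_i(F)$. For $q\in\{1,2,4\}$,*
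$$\int_{G_i^c}|\zeta N|^q\,d\nu_M\ll e^{-\ell_i}.$$

*Proof.* Let $i\le j<J$. Write $N=N'M_{j+1}(F)$, where $N'=\prod_{i\le h\le j}F_{[h]}$. On $\mathcal B_j$ we have $|\zeta M_{j+1}(F)|\le e^{C\ell_j}$. This follows from Lemmas 4(a) and 2(c), together with (17) when $F=P^{-1}$.

By (1), independence and Lemma 2(a),
$$\int|N'|^{2q}d\nu_M\le C^{j-i+1}\le e^{C\ell_j}.$$
So Cauchy–Schwarz and (6) bound the integral over $\mathcal B_j$ by $e^{C\ell_j}\ell_j^{-\ell_j/10}$. Sum over $j$. ∎

## 5. The order of the moments of $Z$

We prove part 2 of Theorem 3.

**Upper bound.** For $j_0\le j\le0$, Lemmas 4(a), 2 and 1(c) give
$$|Z|^{2k}\le e^{C\ell_j}|M_j(Z^k)|^2\ \text{ on }G_j,\qquad\mathbb E|M_j(Z^k)|^2\asymp(\ell/\ell_j)^{k^2}.\tag{18}$$
The set $G_0$ is the union of $G_{j_0}$ and the sets $\mathcal B_j\subset G_{j+1}$ with $j_0\le j<0$. Since $\ell_{j_0}<eB$, estimate (6) gives
$$\langle1_{G_0}|Z|^{2k}\rangle\ll\ell^{k^2}\Big(e^{CB}+\sum_{j\ge j_0}e^{C\ell_j}\ell_j^{-\ell_j/5}\Big)\ll_B\ell^{k^2}.$$
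Lemma 7 handles $G_0^c$.

**Lower bound.** Let $M=M_{j_0}(Z^k)$, $N=M_{j_0}(\zeta^{-1})$ and $Y=X_{j_0}$. For $t\in[T,2T]$ we have $\zeta(s)=\sum_{n\le T}n^{-s}+O(T^{-1/2})$ [Ti, Theorem 4.11].

Insert this in $\langle\zeta NM\overline M\rangle$. Each of $N$ and $M$ has the form $\sum_{m\le T^\beta}b_mm^{-it}$ with $b_m\ll1$. If $nm_1m_2\ne m_3$ and $m_3\le T^\beta$, then $\langle(nm_1m_2/m_3)^{-it}\rangle\ll T^{\beta-1}$. Keeping the diagonal terms, we get
$$\langle\zeta N|M|^2\rangle=\mathbb E\Big[N|M|^2\prod_{p\le Y}\zeta_p\Big]+O(T^{4\beta-1/2}).$$
The expectation factors over the blocks $I_h$. By Lemma 2(a) and Hölder's inequality, the factor for $I_h$ is $\mathbb E|(Z^k)_{[h]}|^2+O(\ell_h^{-2})$. Therefore
$$\int\zeta N\,d\nu_M=1+O(B^{-2}).$$
By Lemma 8, $\int_{G_{j_0}}|\zeta N|\,d\nu_M\ge\frac12$.

The total mass of $\nu_M$ is at most $2$. On $G_{j_0}$ we have $|\zeta N|\le e^{CB}$, by Lemmas 4(a) and 2(c). So the set $\mathcal S=\{t\in G_{j_0}:|\zeta N|\ge\frac18\}$ satisfies $\nu_M(\mathcal S)\ge\frac14e^{-CB}$. On $\mathcal S$, Lemma 2(c) gives $|Z|^{2k}\asymp|\zeta N|^{2k}|M|^2\gg|M|^2$. Hence, by (18),
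$$\langle|Z|^{2k}\rangle\gg\nu_M(\mathcal S)\,\mathbb E|M|^2\gg_B\ell^{k^2}.\qquad∎$$

## 6. The second and fourth moments of $Z$

Let $N=M_0(P^{-1})=\sum a_nn^{-s}$.

**Proposition 9.** *Without RH or $(\star)$, for $k=1,2$,*
$$\langle|\zeta N|^{2k}\rangle=g(k)\big(e^{-\gamma_0}(\ell+2k)\big)^{k^2}(1+O(\mathcal E)).$$

*Proof.* **Step 1: the arithmetic factor.** Let $\alpha\in\mathbb C^{2k}$ satisfy $|\alpha|:=\max|\alpha_i|\le4/\log T$. Write $\Sigma\alpha=\sum_i\alpha_i$. For $p\le X$ put $x_i=p^{-\alpha_i}=1+O(1/\ell)$, and define
$$u_p=\prod_{i=1}^k\Big(1-\frac{x_iz_p}{\sqrt p}\Big)^{-1}\Big(1-\frac{x_{k+i}\bar z_p}{\sqrt p}\Big)^{-1},\qquad\omega_p(\alpha)=\frac{u_p}{\mathbb Eu_p},$$
$$H(\alpha)=\mathbb E\Big[|N|^{2k}\prod_{p\le X}\omega_p(\alpha)\Big].$$
We claim that
$$H(\alpha)=H_0X^{k\Sigma\alpha}(1+O(\mathcal E)),\qquad\text{where }H_0=\frac1{a(k)(e^{\gamma_0}L)^{k^2}}.\tag{19}$$

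At $x=(1,\dots,1)$ we have $u_p=|\zeta_p|^{2k}$, so $\mathbb Eu_p\ge1$. Hence, in a neighbourhood of this point that does not depend on $p$, we have $|\mathbb Eu_p|\ge\frac12$ and
$$\omega_p=1+\frac1{\sqrt p}\Big(z_p\sum_{i\le k}x_i+\bar z_p\sum_{i>k}x_i\Big)+\frac{\rho_p(x)}p,$$
where $\rho_p$ is holomorphic in $x$ and uniformly bounded.

Let $\lambda_p(\alpha)=\mathbb E[|\zeta_p|^{-2k}\omega_p(\alpha)]$, so that $\lambda_p(0)=1/\mathbb E|\zeta_p|^{2k}$. We have $\mathbb E\omega_p=1$ and $|\zeta_p|^{-2k}=1-k(z_p+\bar z_p)/\sqrt p+O(1/p)$. Therefore
$$\lambda_p(\alpha)-\lambda_p(0)=\mathbb E\big[(|\zeta_p|^{-2k}-1)(\omega_p(\alpha)-\omega_p(0))\big]=-\frac kp\sum_i(x_i-1)+O\Big(\frac{|\alpha|\log p}{p^{3/2}}\Big).$$
It follows that
$$\log\frac{\lambda_p(\alpha)}{\lambda_p(0)}=\frac{k\log p}p\,\Sigma\alpha+O\Big(\frac{|\alpha|^2\log^2p}p+\frac{|\alpha|\log p}{p^{3/2}}\Big).$$
Summing over $p\le X$ and using (3), we get
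$$\prod_{p\le X}\lambda_p(\alpha)=H_0X^{k\Sigma\alpha}(1+O(\mathcal E)).$$
The same estimate shows that $|\prod_{p\in I_h}\lambda_p(\alpha)|\asymp1$ for $h\ge0$.

Next, $|P_p|^{-2k}-|\zeta_p|^{-2k}\ll d_p$ and $\omega_p-1\ll p^{-1/2}$. With Lemma 1(b), this gives
$$\mathbb E[|P_p|^{-2k}\omega_p(\alpha)]=\lambda_p(\alpha)+O(d_p/\sqrt p).$$
Moreover $\mathbb E|\omega_p|^2=1+O(1/p)$, so $\|\prod_{p\in I_h}\omega_p\|_2\ll1$.

Now $H(\alpha)$ factors over the blocks. By Lemma 2(a) and Hölder's inequality, its factor for $I_h$ is
$$\prod_{p\in I_h}\mathbb E[|P_p|^{-2k}\omega_p]+O(\ell_h^{-2})=\Big(1+O\Big(\ell_h^{-2}+\sum_{p\in I_h}\frac{d_p}{\sqrt p}\Big)\Big)\prod_{p\in I_h}\lambda_p(\alpha).$$
Multiplying over $h\ge0$ and using Lemma 1(a) proves (19).

**Step 2: $k=1$.** For coprime $m,n$ and an absolute constant $c_1$,
$$\langle|\zeta|^2(m/n)^{it}\rangle=\frac{\log(T/mn)+c_1}{\sqrt{mn}}+O(mnT^{-1/10}).$$
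This is [IK, Corollary 24.5], which is also used in [GHK, §5].

When $\alpha=(\xi,\xi)$, the function $\omega_p$ is the Poisson kernel $\sum_{r\in\mathbb Z}p^{-|r|(1/2+\xi)}z_p^r$. Thus
$$H(\xi,\xi)=\sum_{m,n}\frac{a_ma_n}{\sqrt{mn}}\Big(\frac{(m,n)^2}{mn}\Big)^{1/2+\xi}.$$
Expanding $|N|^2$ therefore gives
$$\langle|\zeta N|^2\rangle=\frac d{d\xi}\Big[(e^{c_1}T)^\xi H(\xi,\xi)\Big]_{\xi=0}+O(T^{4\beta-1/10}).$$
By (19) and Cauchy's estimate on $|\xi|=1/\log T$, this equals $H_0(\log T+2L)(1+O(\mathcal E))$, as required.

**Step 3: $k=2$.** Let $\Phi:\mathbb R\to[0,1]$ be smooth, with $\Phi^{(r)}\ll_r(\log T)^r$. Suppose that $\Phi$ equals $1_{[1,2]}$ except within $1/\log T$ of the endpoints. Put
$$I(\alpha;N,T)=\frac1T\int\zeta(s+\alpha_1)\zeta(s+\alpha_2)\zeta(\bar s+\alpha_3)\zeta(\bar s+\alpha_4)\,|N|^4\,\Phi(t/T)\,dt.$$
We apply the twisted fourth moment formula of Bettin, Bui, Li and Radziwiłł [BBLR, Theorem 1.1] to $N^2$, whose length is at most $T^{1/100}$. Their weight is supported in $[1,2]$; a fixed partition of unity and rescaling cover our $\Phi$. In our notation the formula reads
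$$I(\alpha;N,T)=\sum_{\alpha'}\mathcal A(\alpha')H(\alpha')\int\Big(\frac{Ty}{2\pi}\Big)^{(\Sigma\alpha'-\Sigma\alpha)/2}\Phi(y)\,dy+O(T^{-1/5}),\tag{20}$$
where
$$\mathcal A(\alpha)=\frac1{\zeta(2+\Sigma\alpha)}\prod_{i=1,2}\ \prod_{j=3,4}\zeta(1+\alpha_i+\alpha_j).$$
The sum is over six vectors $\alpha'$. They are $\alpha$, $(-\alpha_3,-\alpha_4,-\alpha_1,-\alpha_2)$, and the four vectors obtained by replacing one pair $(\alpha_i,\alpha_j)$, $i\le2<j$, by $(-\alpha_j,-\alpha_i)$.

To match notation, put $\sigma_{\alpha_1,\alpha_2}(n)=\sum_{n_1n_2=n}n_1^{-\alpha_1}n_2^{-\alpha_2}$. The local factor in [BBLR] at $p^r$ is
$$\frac{\sum_{m\ge0}\sigma_{\alpha_1,\alpha_2}(p^m)\sigma_{\alpha_3,\alpha_4}(p^{m+r})p^{-m}}{\sum_{m\ge0}\sigma_{\alpha_1,\alpha_2}(p^m)\sigma_{\alpha_3,\alpha_4}(p^m)p^{-m}}=p^{r/2}\,\mathbb E[\omega_pz_p^r],$$
and symmetrically for $\bar z_p^r$. So their sum over the coefficients of $N^2$ is exactly $H$. Formula (20) also holds with $N$ and $H$ both replaced by $1$.

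Now restrict $\alpha$ to the torus $|\alpha_j|=j/\log T$, $1\le j\le4$. There $|\alpha_i\pm\alpha_j|\ge1/\log T$ for $i\ne j$, so $\mathcal A(\alpha')\ll\log^4T$. Put $T_1=TX^4$, and note that
$$X^{2\Sigma\alpha'}\,T^{(\Sigma\alpha'-\Sigma\alpha)/2}=X^{2\Sigma\alpha}\,T_1^{(\Sigma\alpha'-\Sigma\alpha)/2}.$$
Insert (19) in (20), and compare the result with (20) for the polynomial $1$ at height $T_1$. This gives
$$I(\alpha;N,T)=H_0X^{2\Sigma\alpha}I(\alpha;1,T_1)+O(\mathcal EH_0\log^4T).$$
Both $I(\alpha;N,T)$ and $X^{2\Sigma\alpha}I(\alpha;1,T_1)$ are holomorphic on the closed polydisc. Averaging over the torus gives the same estimate at $\alpha=0$.

By Ingham's fourth moment theorem [In],
$$I(0;1,T_1)=\frac{\log^4T_1}{2\pi^2}+O(\log^3T).$$
Also $\log T_1=L(\ell+4)$ and $2\pi^2a(2)=12$. Hence
$$I(0;N,T)=\tfrac1{12}\big(e^{-\gamma_0}(\ell+4)\big)^4(1+O(\mathcal E)).$$
Taking first $\Phi\le1_{[1,2]}$ and then $\Phi\ge1_{[1,2]}$ completes the proof. ∎

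**Proof of Theorem 3, part 3.** By Lemma 2(c),
$$\langle1_{G_0}|Z|^{2k}\rangle=(1+O(\ell^{-2}))\big(\langle|\zeta N|^{2k}\rangle-\langle1_{G_0^c}|\zeta N|^{2k}\rangle\big).$$
The last average is $O(e^{-\ell})$, by Lemma 8 with $M=1$. So Proposition 9 gives the asserted formula for $\langle1_{G_0}|Z|^{2k}\rangle$. This proves the lower bound without $(\star)$. Under $(\star)$, Lemma 7 shows that $G_0^c$ contributes $O(e^{-\ell})$, which proves part 3.

It remains to remove RH from the lower bound when $k=1$. RH entered only through Lemma 8. In its place we use Cauchy–Schwarz, (6), and Proposition 9 with $k=2$:
$$\langle1_{G_0^c}|\zeta N|^2\rangle\le\nu_1(G_0^c)^{1/2}\langle|\zeta N|^4\rangle^{1/2}\ll\ell^{-\ell/10}\ell^2\ll e^{-\ell}.$$
This completes the proof of Theorem 3. ∎
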